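\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf{T}}}
\DeclareMathOperator{\ext}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Odd cycles in jumbled graphs]{A short proof of the Tur\'an theorem for odd cycles in jumbled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aigner-Horev, H\`an, and Schacht proved that a $C_{2k+1}$-free subgraph of an $n$-vertex $(p,\beta)$-jumbled graph has at most $(1/2+o(1))p\binom n2$ edges when $\beta\ll p^{1+1/(2k-1)}n\log^{-2(k-1)}n$. We give a short, self-contained proof, which compares two families of paths by means of a cyclic shift. The proof needs only
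\[
\beta\ll p^{1+\frac1{2k-1}}n\,,
\]
which is optimal by constructions of Alon and of Alon and Kahale. In particular, it also yields the theorem of Berger, Lee, and Schacht, who removed the logarithmic factor in the special case of $(n,d,\lambda)$-graphs.
\end{abstract}

\maketitle

\section{Introduction and main result}

Given graphs $\Gamma$ and $F$, let $\ext(\Gamma,F)$ be the largest number of edges in a subgraph of~$\Gamma$ with no copy of $F$. A maximum cut shows that $\ext(\Gamma,C_{2k+1})\geq e(\Gamma)/2$ for every~$\Gamma$, and the Erd\H os--Stone theorem~\cite{ES} says that this is asymptotically sharp for complete graphs. Haxell, Kohayakawa, and \L uczak~\cite{HKL} proved the same for sparse random graphs. We are concerned with pseudorandom hosts; see~\cite{Conlon,KS} for surveys.

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, lie in $[-\lambda,\lambda]$. The following result is due to Sudakov, Szab\'o, and Vu~\cite{SSzV} for $k=1$. The general case was conjectured by Krivelevich, Lee, and Sudakov~\cite{KLS}, proved up to a polylogarithmic factor by Aigner-Horev, H\`an, and Schacht~\cite{AHS}, and settled by Berger, Lee, and Schacht~\cite{BLS}. As usual, $f\ll g$ means $f/g\to0$ as $n\to\infty$.

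\begin{theorem}[\cite{BLS}]\label{thm:ndl}
Fix $k\geq1$. Every $(n,d,\lambda)$-graph $\Gamma$ with $\lambda^{2k-1}\ll d^{2k}/n$ satisfies
\[
\ext(\Gamma,C_{2k+1})=\Bigl(\frac12+o(1)\Bigr)\frac{dn}2\,.
\]
\end{theorem}

The hypothesis cannot be relaxed: Alon~\cite{Alon}, for $k=1$, and Alon and Kahale~\cite{AK} constructed $C_{2k+1}$-free $(n,d,\lambda)$-graphs with $\lambda^{2k-1}=\Theta(d^{2k}/n)$.

\subsection{The main result}
The main theorem of~\cite{AHS} concerns the wider class of jumbled graphs, which originates with Thomason~\cite{Th}. We adopt the conventions of~\cite{AHS}. For $X,Y\subseteq V(\Gamma)$, let $\vol(X,Y)$ count the two-element sets $\{x,y\}$ with $x\in X$ and $y\in Y$, and let $e_\Gamma(X,Y)$ count those which are edges. We abbreviate $e_\Gamma(X,X)$ to $e_\Gamma(X)$.

\begin{definition}\label{def:jumbled}
Let $0<p\leq1$ and $\beta\geq0$. A graph $\Gamma$ is \emph{$(p,\beta)$-jumbled} if all $X,Y\subseteq V(\Gamma)$ satisfy
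\[
|e_\Gamma(X,Y)-p\vol(X,Y)|\leq\beta\sqrt{\vol(X,Y)}\,.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every integer $k\geq1$ and every $\delta>0$ there are $\gamma>0$ and $n_0$ such that every $(p,\beta)$-jumbled graph $\Gamma$ on $n\geq n_0$ vertices with
\begin{equation}\label{eq:beta}
\beta\leq\gamma p^{1+\frac1{2k-1}}n
\end{equation}
satisfies
\[
\ext(\Gamma,C_{2k+1})<\Bigl(\frac12+\delta\Bigr)p\binom n2\,.
\]
\end{theorem}

This contains~\cite[Theorem~3]{AHS}, where the right-hand side of~\eqref{eq:beta} carries the extra factor $\log^{-2(k-1)}n$. The proof applies equally when Definition~\ref{def:jumbled} is read with ordered pairs, as is common. With that convention the expander mixing lemma (see~\cite{KS}) states that $(n,d,\lambda)$-graphs are $(d/n,\lambda)$-jumbled. Hence Theorem~\ref{thm:ndl} follows, and~\eqref{eq:beta} is optimal up to the value of $\gamma$.

Both earlier proofs for general $k$ pass to a nearly regular subgraph by an iterated deletion process. The proof in~\cite{AHS} then sorts vertices into polylogarithmically many classes according to their backward degrees and bounds the contribution of edges lying in too many cycles. The proof in~\cite{BLS} establishes a sparse version of Sidorenko's theorem that odd cycles are common, and estimates degenerate cycles separately. The general counting lemmas of Conlon, Fox, and Zhao~\cite{CFZ} require stronger jumbledness than~\eqref{eq:beta}.

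We use none of these steps. Suppose that $G\subseteq\Gamma$ is $C_{2k+1}$-free and has clearly more than half of the edges. Consider the paths of length $2k$ in $\Gamma$ whose first $2k-1$ edges lie in~$G$. Inside a suitable vertex set, the last edge lies in $G$ more often than not. For either kind of last edge, about a $p$-fraction of the paths have ends that are adjacent in~$\Gamma$. But among paths with adjacent ends, a cyclic shift maps the first kind injectively into the second, and this is a contradiction.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need two lemmas, which are proved from first principles in Sections~\ref{sec:spectral} and~\ref{sec:closing}. We write $A_H$ for the adjacency matrix of a graph $H$, $J$ for an all-ones matrix, $\one_X$ for the indicator vector of a set $X$, and $M[U]$ for the principal submatrix of $M$ indexed by $U$. The symbol $\|\cdot\|$ denotes the Euclidean norm and the associated operator norm.

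The first lemma turns jumbledness into an eigenvalue bound at the price of a few vertices.

\begin{lemma}\label{lem:spectral}
Let $b,\eps>0$, and let $M$ be a real symmetric matrix, indexed by a set $V$ of size~$n$, such that $|\one_X\T M\one_Y|\leq b\sqrt{|X||Y|}$ for all $X,Y\subseteq V$. Then there is a set $U\subseteq V$ with $|V\setminus U|\leq\eps n$ and $\|M[U]\|\leq96b/\eps$.
\end{lemma}

If no vertices are deleted, a logarithmic loss is unavoidable, as Bilu and Linial~\cite{BL} showed. The idea that small discrepancy yields eigenvalue separation outside a small set of vertices is due to Alon, Coja-Oghlan, H\`an, Kang, R\"odl, and Schacht~\cite{ACHKRS}, who used Grothendieck's inequality. Lemma~\ref{lem:spectral} can likewise be deduced from Grothendieck's factorization theorem (see~\cite{Tropp}), so we do not claim the statement as new. The proof given here uses the second derivative test instead.

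By a \emph{path} of length $r$ in a graph $H$ we mean a sequence $(x_0,\dots,x_r)$ of distinct vertices in which consecutive vertices are adjacent. For a family $\cP$ of paths in $H$, let $\cP^\circ$ consist of the members of $\cP$ whose two ends are adjacent in $H$.

\begin{lemma}\label{lem:closing}
Let $k\geq1$ and $p,\eta\in(0,1]$, and let $H$ be a graph on at most $n$ vertices with
\[
\|A_H-pJ\|\leq\eta p^{1+\frac1{2k-1}}n\,.
\]
Given subgraphs $G_1,\dots,G_{2k}$ of $H$, let $\cP$ be the family of all paths $(x_0,\dots,x_{2k})$ with $x_{i-1}x_i\in E(G_i)$ for $1\leq i\leq 2k$. Then
\[
\bigl||\cP^\circ|-p|\cP|\bigr|\leq2\cdot16^k\eta\,(pn)^{2k+1}.
\]
\end{lemma}

Cutting a path at its middle vertex and applying pseudorandomness to the two ends is an idea already used in~\cite{AHS}. For walks in place of paths, the estimate is essentially the one in~\cite[Sections~2 and~3]{BLS}, and we use the same bound on even closed walks. We add only a standard random bipartition, which keeps the two halves of a path disjoint.

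\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta\leq1/2$. Set
\[
\eps=\frac\delta4\,,\qquad
\eta=\Bigl(\frac\eps{10}\Bigr)^{2k},\qquad
\gamma=\frac{\eps\eta}{400}\,,\qquad
n_0=\Bigl\lceil\frac2\gamma\Bigr\rceil,
\]
and note that $\gamma\leq\eps/(8k)$. Let $\Gamma$ be as in the theorem, with vertex set $V$. By increasing $\beta$ we may assume equality in~\eqref{eq:beta}. Suppose that $G$ is a $C_{2k+1}$-free spanning subgraph of $\Gamma$ with $e(G)\geq(1/2+\delta)p\binom n2$, and let $B$ be the spanning subgraph formed by the other edges of $\Gamma$.

We begin by putting Definition~\ref{def:jumbled} into matrix form. Applied to the ends of a single edge, it gives $\beta\geq1-p$. As also $\beta\geq\gamma p^2n\geq2p^2$, we have $\beta\geq1/2$, and therefore
\begin{equation}\label{eq:pn}
\eps pn\geq\eps\beta/\gamma\geq4k\,.
\end{equation}
For $X,Y\subseteq V$ and $Z=X\cap Y$ we have
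\[
\one_X\T A_\Gamma\one_Y=e_\Gamma(X,Y)+e_\Gamma(Z)
\quad\text{and}\quad
|X||Y|=\vol(X,Y)+\vol(Z,Z)+|Z|\,.
\]
Thus $M=A_\Gamma-pJ$ satisfies
\begin{equation}\label{eq:mix}
|\one_X\T M\one_Y|\leq(2\beta+p)\sqrt{|X||Y|}\leq4\beta\sqrt{|X||Y|}\,.
\end{equation}
(With ordered pairs in Definition~\ref{def:jumbled}, this is immediate.)

\medskip\noindent\emph{Choosing a vertex set.}
Lemma~\ref{lem:spectral} provides a set $U\subseteq V$ with $|V\setminus U|\leq\eps n$ and
\begin{equation}\label{eq:norm}
\|M[U]\|\leq384\beta/\eps\leq\eta p^{1+\frac1{2k-1}}n\,.
\end{equation}
For $W\subseteq V$ put $s(W)=e_G(W)-e_B(W)$. By~\eqref{eq:mix}, the graph $\Gamma$ has at most $pn^2/2+2\beta n$ edges, and at most $\eps pn^2+4\beta n$ of them meet $V\setminus U$. Moreover, $2e(G)\geq(1/2+4\eps)pn^2-pn$. Consequently,
\[
s(U)\geq2e(G)-e(\Gamma)-\eps pn^2-4\beta n\geq3\eps pn^2-pn-6\beta n\geq2\eps pn^2,
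\]
where the last step uses $pn+6\beta n\leq7\gamma pn^2\leq\eps pn^2$.

Choose $W\subseteq U$ to maximize $s(W)-\eps pn|W|$. Comparing $W$ with $U$ gives
\begin{equation}\label{eq:edges}
e_G(W)\geq s(W)\geq\eps pn^2,
\end{equation}
and comparing $W$ with $W\setminus\{v\}$ gives
\begin{equation}\label{eq:deg}
\deg_{G[W]}(v)-\deg_{B[W]}(v)\geq\eps pn\qquad\text{for every }v\in W.
\end{equation}

\medskip\noindent\emph{Two families of paths.}
Let $H=\Gamma[W]$. Among the paths of length $2k$ in $H$ whose first $2k-1$ edges lie in $G$, let $\cP$ consist of those whose last edge lies in $G$, and let $\cQ$ consist of those whose last edge lies in $B$.

Choosing an ordered edge and then one vertex at a time, we see from~\eqref{eq:edges} and~\eqref{eq:deg} that $G[W]$ contains at least $2\eps pn^2(\eps pn-2k)^{2k-2}$ paths of length $2k-1$. If such a path ends in~$v$, then it extends to at least $\deg_{G[W]}(v)-2k$ members of $\cP$ and to at most $\deg_{B[W]}(v)$ members of $\cQ$. Hence~\eqref{eq:deg} and~\eqref{eq:pn} yield
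\[
|\cP|-|\cQ|\geq2\eps pn^2(\eps pn-2k)^{2k-1}\geq4(\eps/2)^{2k}p^{2k}n^{2k+1}.
\]
Since $A_H-pJ=M[W]$ and $\|M[W]\|\leq\|M[U]\|$, the bound~\eqref{eq:norm} allows us to apply Lemma~\ref{lem:closing} to both families. We obtain
\begin{equation}\label{eq:more}
|\cP^\circ|-|\cQ^\circ|\geq4\bigl((\eps/2)^{2k}-16^k\eta\bigr)(pn)^{2k+1}>0\,.
\end{equation}

\medskip\noindent\emph{The cyclic shift.}
Let $(x_0,\dots,x_{2k})\in\cP^\circ$. As $G$ is $C_{2k+1}$-free, the edge $x_{2k}x_0$ lies in~$B$. So $(x_1,\dots,x_{2k},x_0)$ is a member of $\cQ$, and its ends $x_1$ and $x_0$ are adjacent. The shift is thus an injection from $\cP^\circ$ to $\cQ^\circ$, which contradicts~\eqref{eq:more}.
\end{proof}

\section{Proof of Lemma~\ref{lem:spectral}}\label{sec:spectral}

We extend the hypothesis from sets to vectors, and then read off the vertices to be deleted from a maximizer of a quartic polynomial.

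\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
We first show that every $h\in\RR^V$ satisfies
\begin{equation}\label{eq:l4}
|h\T Mh|\leq8b\Bigl(n\sum_{v}h(v)^4\Bigr)^{1/2}.
\end{equation}
By homogeneity we may assume $\sum_vh(v)^4=n$. For $t>0$ let $X_t=\{v\colon h(v)>t\}$ and $Y_t=\{v\colon h(v)<-t\}$. Then
\[
h=\int_0^\infty(\one_{X_t}-\one_{Y_t})\,dt
\qquad\text{and}\qquad
|X_t|+|Y_t|\leq n\min\{1,t^{-4}\}\,.
\]
Expanding $h\T Mh$ bilinearly and using the hypothesis, we get
\begin{align*}
|h\T Mh|&\leq b\left(\int_0^\infty\Bigl(\sqrt{|X_t|}+\sqrt{|Y_t|}\Bigr)\,dt\right)^{2}\\
&\leq2bn\left(\int_0^\infty\min\{1,t^{-2}\}\,dt\right)^{2}=8bn\,,
\end{align*}
which is~\eqref{eq:l4}.

The polynomial
\[
\Phi(x)=x\T Mx-\sum_vx(v)^4
\]
tends to $-\infty$ as $\|x\|\to\infty$, so it attains its maximum at some $h\in\RR^V$. From $\Phi(h)\geq\Phi(0)=0$ and~\eqref{eq:l4} we get $\sum_vh(v)^4\leq64b^2n$, and hence $\sum_vh(v)^2\leq8bn$ by the Cauchy--Schwarz inequality. For every $f\in\RR^V$, the second derivative of $t\mapsto\Phi(h+tf)$ at $t=0$ is nonpositive, that is,
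\[
f\T Mf\leq6\sum_vh(v)^2f(v)^2.
\]
The same argument for $-M$ gives a vector $g$ with $\sum_vg(v)^2\leq8bn$ and
\[
-f\T Mf\leq6\sum_vg(v)^2f(v)^2
\]
for every $f$. Let $U=\{v\colon h(v)^2+g(v)^2\leq16b/\eps\}$. By Markov's inequality, $|V\setminus U|\leq\eps n$. Every $f$ supported on $U$ satisfies $|f\T Mf|\leq(96b/\eps)\|f\|^2$. As $M[U]$ is symmetric, this means $\|M[U]\|\leq96b/\eps$.
\end{proof}

\section{Proof of Lemma~\ref{lem:closing}}\label{sec:closing}

We bound the error in terms of the number of closed walks of length $2k$, and then estimate this number from the spectrum.

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
Write $A=A_H$, $M=A-pJ$, and $\lambda=\eta p^{1+1/(2k-1)}n$. Then $\|M\|\leq\lambda$ and
\begin{equation}\label{eq:lambda}
\lambda\leq\eta pn\,,\qquad\lambda^{2k-1}\leq\eta p^{2k}n^{2k-1}.
\end{equation}
For a vertex $w$, let $S_w$ be the sum of the entries $M(x_0,x_{2k})$ over all $(x_0,\dots,x_{2k})\in\cP$ with $x_k=w$. By the definition of $M$,
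\[
|\cP^\circ|-p|\cP|=\sum_wS_w\,.
\]

Fix $w$, and place every other vertex into one of two sets $L$ and $R$, uniformly and independently at random. Let $f(x)$ count the paths from $x$ to $w$ whose successive edges lie in $G_1,\dots,G_k$ and whose vertices other than $w$ lie in $L$. Let $g(y)$ count the paths from $w$ to $y$ whose successive edges lie in $G_{k+1},\dots,G_{2k}$ and whose vertices other than $w$ lie in $R$.

Since $L$ and $R$ are disjoint, a path of the first kind followed by a path of the second kind is a member of $\cP$ with middle vertex $w$. Conversely, each such member arises in this way with probability exactly $4^{-k}$. Therefore
\[
S_w=4^k\,\mathbb{E}\bigl[f\T Mg\bigr].
\]
Every path is a walk, so $0\leq f(x),g(x)\leq A^k(x,w)$ for all $x$, and
\[
|f\T Mg|\leq\lambda\|f\|\|g\|\leq\lambda\sum_xA^k(x,w)^2=\lambda A^{2k}(w,w)\,.
\]
Summing over $w$ gives
\begin{equation}\label{eq:trace}
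\bigl||\cP^\circ|-p|\cP|\bigr|\leq4^k\lambda\tr A^{2k}.
\end{equation}

By Weyl's inequality, the $i$th largest eigenvalues of $A=pJ+M$ and of $pJ$ differ by at most $\|M\|$. So the largest eigenvalue of $A$ is at most $pn+\lambda\leq2pn$, and all the others lie in $[-\lambda,\lambda]$. The squares of the eigenvalues sum to $\tr A^2=\one_{V(H)}\T A\one_{V(H)}\leq2pn^2$. Together with~\eqref{eq:lambda}, this shows that
\[
\lambda\tr A^{2k}\leq\lambda(2pn)^{2k}+\lambda^{2k-1}\cdot2pn^2\leq(4^k+2)\,\eta\,(pn)^{2k+1}.
\]
As $4^k(4^k+2)\leq2\cdot16^k$, the lemma follows from~\eqref{eq:trace}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS}
E.~Aigner-Horev, H.~H\`an, and M.~Schacht,
\emph{Extremal results for odd cycles in sparse pseudorandom graphs},
Combinatorica \textbf{34} (2014), 379--406; arXiv:1602.03663.

\bibitem{Alon}
N.~Alon,
\emph{Explicit Ramsey graphs and orthonormal labelings},
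Electron. J. Combin. \textbf{1} (1994), R12.

\bibitem{ACHKRS}
N.~Alon, A.~Coja-Oghlan, H.~H\`an, M.~Kang, V.~R\"odl, and M.~Schacht,
\emph{Quasi-randomness and algorithmic regularity for graphs with general degree distributions},
SIAM J. Comput. \textbf{39} (2010), 2336--2362.

\bibitem{AK}
N.~Alon and N.~Kahale,
\emph{Approximating the independence number via the $\vartheta$-function},
Math. Programming \textbf{80} (1998), 253--264.

\bibitem{BLS}
S.~Berger, J.~Lee, and M.~Schacht,
\emph{Odd cycles in subgraphs of sparse pseudorandom graphs},
arXiv:1906.05100 (2019).

\bibitem{BL}
Y.~Bilu and N.~Linial,
\emph{Lifts, discrepancy and nearly optimal spectral gap},
Combinatorica \textbf{26} (2006), 495--519.

\bibitem{Conlon}
D.~Conlon,
\emph{Combinatorial theorems relative to sparse sets},
arXiv:2608.01525 (2026).

\bibitem{CFZ}
D.~Conlon, J.~Fox, and Y.~Zhao,
\emph{Extremal results in sparse pseudorandom graphs},
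Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{ES}
P.~Erd\H os and A.~H. Stone,
\emph{On the structure of linear graphs},
Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{HKL}
P.~E. Haxell, Y.~Kohayakawa, and T.~\L uczak,
\emph{Tur\'an's extremal problem in random graphs: forbidding odd cycles},
Combinatorica \textbf{16} (1996), 107--122.

\bibitem{KLS}
M.~Krivelevich, C.~Lee, and B.~Sudakov,
\emph{Resilient pancyclicity of random and pseudorandom graphs},
SIAM J. Discrete Math. \textbf{24} (2010), 1--16.

\bibitem{KS}
M.~Krivelevich and B.~Sudakov,
\emph{Pseudo-random graphs},
More Sets, Graphs and Numbers, Bolyai Soc. Math. Stud., vol.~15, Springer, 2006, pp.~199--262.

\bibitem{SSzV}
B.~Sudakov, T.~Szab\'o, and V.~H. Vu,
\emph{A generalization of Tur\'an's theorem},
J. Graph Theory \textbf{49} (2005), 187--195.

\bibitem{Th}
A.~Thomason,
\emph{Pseudo-random graphs},
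Random Graphs '85, Ann. Discrete Math., vol.~33, North-Holland, 1987, pp.~307--331.

\bibitem{Tropp}
J.~A. Tropp,
\emph{Column subset selection, matrix factorization, and eigenvalue optimization},
arXiv:0806.4404 (2008).

\end{thebibliography}

\end{document}
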